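# Stability of the spectral gap of spin systems under absolutely summable many-body perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study spin systems on graphs of bounded degree whose Glauber dynamics has a spectral gap, uniformly in the volume and in the boundary condition. We prove that the gap survives every perturbation in which the oscillations of the terms containing any one site add up to less than a constant. No weight is put on the size or the diameter of the supports, and this is optimal. Hard constraints are allowed, and neither spatial mixing nor amenability is assumed.

As a consequence, every completely analytic interaction on $\mathbb Z^d$ has a neighbourhood in the Banach space of absolutely summable interactions in which the periodic Gibbs measure is unique. The proof bounds the perturbation relative to the squares of local generators. It uses no expansion of the partition function.

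## 1 Introduction

A high-temperature phase should survive small changes of the interaction. The natural measure of such a change is the total strength of the terms containing a given site. This is the norm of the space $\mathcal B^1$ of absolutely summable interactions, which van Enter, Fernández and Sokal single out as the largest physically reasonable one [EFS, Sect. 2.6.7]. We ask whether a uniform spectral gap of the Glauber dynamics is stable in this norm. To our knowledge the question was open. We answer it affirmatively.

The difficulty is that a weak term acting on $k$ spins couples about $k^2$ pairs of them, so estimates based on pair influences lose a power of $k$. We avoid these estimates. After a change of the flip rates, the perturbation enters the square of the generator through a positive definite kernel. Each term is then controlled by the square of the generator of its own support, with no factor $k$. Assuming a small gap, we use this bound to transfer a covariance estimate from the unperturbed measure to the perturbed one. That estimate returns a gap twice as large, and continuity in the coupling closes the argument.

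The stability results in the literature require more of the perturbation. Dobrushin's condition carries the weight $|X|$ on a term with support $X$ [D, Si], and related conditions give tensorization of entropy [CMT]. For product measures, Barvinok obtains a zero-free region with a weight of order $|X|^{1/2}$ [Ba]. On $\mathbb Z^d$, complete analyticity is equivalent to a uniform gap [SZ] and is stable under finite-range perturbations [DS]. Many-body perturbations decaying in the radius of their support are treated in [LL]. On general graphs, zero-freeness has been derived from coupling independence [SS]. The stability of rapid mixing under local perturbations of quantum systems is studied in [M+, RS]. Methods that yield analyticity cannot reach $\mathcal B^1$, where analyticity uniform in the volume fails [DM].

Several of our tools are known. Bochner identities for Glauber dynamics go back to [BCDP]; see also [G+]. The passage from covariance bounds to a gap by random pinning and shattering is due to [ALO, CLV], and we use it in the continuous form of [CE]. Lemma 4.1 is the detectability lemma, with the proof of [AAV]. The dyadic decomposition in Lemma 4.2 follows an idea of [BL].

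### 1.1 Spin systems on graphs of bounded degree

Let $G$ be a finite graph with vertex set $\Lambda$ and maximal degree at most $\Delta\ge1$, and let $\mathcal S$ be a finite set. The unperturbed measure on $\mathcal S^\Lambda$ is

$$\nu(\sigma)\propto\prod_C\psi_C(\sigma_C),\qquad \psi_C\ge0,$$

where $C$ runs over the cliques of $G$. Its support is denoted by $\Omega$. All functions are real and defined on $\Omega$.

Let $\rho$ be a probability measure with support $\Omega$. For $A\subseteq\Lambda$ and $\xi\in\Omega$, let $\rho_A^\xi$ be $\rho$ conditioned on $\sigma=\xi$ outside $A$. The corresponding mean and variance, as functions of $\xi$, are written $\rho_Af$ and $\mathrm{Var}_Af$. We denote by $\mathrm{gap}(\rho)$ the largest $\gamma$ such that

$$\gamma\,\mathrm{Var}_\rho f\le\mathcal D_\rho(f):=\sum_x\rho(\mathrm{Var}_xf)\qquad\text{for all }f .$$

This is the spectral gap of the heat-bath dynamics with unit rate at each site. We assume that there are $\gamma,b\in(0,1]$ such that, for all $A$ and $\xi$:

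i) $\mathrm{gap}(\nu_A^\xi)\ge\gamma$;

ii) if $x\in A$ and $\nu_A^\xi(\sigma_x=s)>0$, then $\nu^\xi_{A\cap B(x,1)}(\sigma_x=s)\ge b$.

Here $B(x,r)$ is the ball of radius $r$ in $G$. Condition ii) holds if the $\psi_C$ are bounded above and away from zero. It also holds for the hard-core model, and for colourings with more than $\Delta$ colours.

A *perturbation* is a finite family $V=(V_X)$ of functions, where $V_X$ depends only on the spins in $X\subseteq\Lambda$. The sets $X$ are arbitrary and may be repeated. We put

$$\|V\|:=\max_x\sum_{X\ni x}\mathrm{osc}\,V_X,\qquad W:=\sum_XV_X,\qquad \mu:=Z^{-1}e^{W}\nu ,$$

where $\mathrm{osc}=\max-\min$ and $Z$ is the normalization.

**Remark 1.1.** This class is closed under conditioning. The measure $\nu_A^\xi$ satisfies i) and ii) on the graph induced on $A$, and $\mu_A^\xi$ is a perturbation of it with norm at most $\|V\|$.

### 1.2 Main result

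The paper is devoted to the following statement, proven as Theorem 3.2.

**Theorem.** *There are $\delta_*,\gamma_*>0$ and $K<\infty$, depending only on $\Delta,\gamma,b$, such that the following holds if $\|V\|\le\delta_*$. For all $A$ and $\xi$, the measure $\rho=\mu_A^\xi$ satisfies:*

*(i) $\mathrm{gap}(\rho)\ge\gamma_*$;*

*(ii) if $c_B\ge0$ and $\sum_{B\ni x}c_B\ge1$ for all $x\in A$, then $\mathrm{Var}_\rho f\le K\sum_Bc_B\,\rho(\mathrm{Var}_Bf)$;*

*(iii) if $c_B\ge0$ and $\sum_{B\ni x}c_B\le1$ for all $x\in A$, and $g_B$ depends only on $\sigma_B$, then $\mathrm{Var}_\rho(\sum_Bc_Bg_B)\le K\sum_Bc_B\mathrm{Var}_\rho\, g_B$.*

The norm cannot be weakened by any weight that tends to zero with $|X|$ (Remark A.3). By (i) and Lemma A.1, the discrete-time dynamics for $\mu$ mixes in $O(|\Lambda|^2)$ steps. We do not prove a bound of order $|\Lambda|\log|\Lambda|$.

The hypotheses cover the following models.

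- The hard-core model on any graph of maximal degree $\Delta\ge3$, at any fugacity below the threshold $(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. Here i) is a result of [CLV].
- Every completely analytic finite-range interaction on $\mathbb Z^d$ [SZ]. By [DSS], this includes the Ising model at every $\beta<\beta_c$, in any dimension and any constant field. Corollary 3.3 gives the consequence in infinite volume.
- The ferromagnetic Ising model on trees, whenever $(\Delta-1)\tanh^2\beta<1$. Under any pinning, the covariances are at most $(\tanh\beta)^{d(x,y)}$ [DSS]. This matrix is bounded on $\ell^2$, so [CLV] gives i). The range includes temperatures at which spatial mixing fails.

**Organization of the paper.** In Sect. 2 we define the transformed generator and prove the basic relative bound. Sect. 3 contains the main technical result, Theorem 3.1, from which we derive the theorem above. Three lemmas used there are proven in Sect. 4. Elementary facts are collected in Appendix A.

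**Notation**

1) We write $\delta:=\|V\|$ and always assume $\delta\le1/10$. We set $\eta:=e^\delta-1\le2\delta$.

2) The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, applied to functions, refer to $L^2(\mu)$. For a vector $a=(a_x)$, $|a|$ is its Euclidean norm.

3) The *load* of weights $c_B\ge0$ is $\max_x\sum_{B\ni x}c_B$. The same set $B$ may occur several times.

## 2 The transformed generator

### 2.1 Definition and basic identities

After adding constants, we may assume that $0\le V_X\le w_X:=\mathrm{osc}\,V_X$. Define

$$U_{xy}:=\sum_{X\ni x,y}V_X,\qquad U_x:=U_{xx},\qquad W_{xy}:=W-U_x-U_y+U_{xy}.$$

Thus $W_{xy}$ is the sum of the terms that contain neither $x$ nor $y$. The operators $Q_x:=1-\nu_x$ are orthogonal projections in $L^2(\nu)$, and $Q_x$ commutes with $Q_y$ unless $x$ and $y$ are adjacent. We set

$$D_x:=e^{-U_x}Q_x,\qquad L_A:=\sum_{x\in A}D_x,\qquad L:=L_\Lambda .$$

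Since $W-U_x$ does not depend on $\sigma_x$,

$$\langle g,D_xf\rangle=Z^{-1}\nu\big(e^{W-U_x}\,Q_xg\,Q_xf\big).$$

Hence $D_x$ is self-adjoint and non-negative in $L^2(\mu)$. It annihilates the functions that do not depend on $\sigma_x$. Furthermore,

$$\mu(\mathrm{Var}_xf)=Z^{-1}\nu\Big(e^{W-U_x}\min_c\nu_x\big(e^{U_x}(f-c)^2\big)\Big),$$

and $1\le e^{U_x}\le e^\delta$ gives

$$\langle f,Lf\rangle\le\mathcal D_\mu(f)\le e^\delta\langle f,Lf\rangle .\tag{2.1}$$

For each non-empty finite sequence $\alpha=(X_1,\dots,X_j)$ of terms, define

$$Y_\alpha:=\bigcap_iX_i,\qquad P_\alpha:=\frac1{j!}\prod_iV_{X_i},\qquad \omega_\alpha:=\frac1{j!}\prod_iw_{X_i}.$$

Then $0\le P_\alpha\le\omega_\alpha$, and the weights $\omega_\alpha$ on the sets $Y_\alpha$ have load at most $\eta$. The exponential series gives

$$e^{U_{xy}}-1=\sum_{\alpha:\,x,y\in Y_\alpha}P_\alpha .\tag{2.2}$$

For a family of functions $(k_x)$, write $k_A:=\sum_{x\in A}k_x$. By (2.2),

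$$\sum_{x,y\in A}\mu\big(e^{U_{xy}}k_xk_y\big)=\|k_A\|^2+\sum_\alpha\mu\big(P_\alpha\,k_{A\cap Y_\alpha}^2\big)\ \ge\ \|k_A\|^2 .\tag{2.3}$$

If $k_x=e^{-U_x}h_x$, the summands on the left are

$$\mu\big(e^{U_{xy}}k_xk_y\big)=Z^{-1}\nu\big(e^{W_{xy}}h_xh_y\big).\tag{2.4}$$

### 2.2 Relative bound for the local generators: Main argument

In this subsection we assume that $\mathrm{gap}(\mu)\ge\gamma_*$ for some $\gamma_*\in(0,1]$, and we set $K:=4\Delta/\gamma_*$. By (2.1), $L$ is invertible on the functions of mean zero, and

$$\langle f,Lf\rangle\le e^\delta\gamma_*^{-1}\|Lf\|^2.\tag{2.5}$$

Define

$$m_{xy}(f):=\mu\big(e^{U_{xy}}D_xf\,D_yf\big),\qquad \mathcal M(f):=\sum_{x,y}|m_{xy}(f)| .$$

**Lemma 2.1.** *We have $\mathcal M(f)\le K\|Lf\|^2$. Moreover, for any weights $c_B$ of load at most $\ell$,*

$$\sum_Bc_B\|L_Bf\|^2\le\ell K\|Lf\|^2 .\tag{2.6}$$

*Proof.* By (2.4), $m_{xx}=\langle f,D_xf\rangle$. If $x\ne y$ are not adjacent, then $Q_x$ and $Q_y$ commute with each other and with $e^{W_{xy}}$. Hence

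$$m_{xy}=Z^{-1}\nu\big(e^{W_{xy}}(Q_xQ_yf)^2\big)\ge0 .\tag{2.7}$$

For adjacent sites, $2U_{xy}\le U_x+U_y$ gives $|m_{xy}|\le\frac12(m_{xx}+m_{yy})$. Therefore

$$\mathcal M(f)\le\sum_{x,y}m_{xy}+2\Delta\langle f,Lf\rangle .\tag{2.8}$$

Apply (2.3) with $k_x=D_xf$. A pair of sites lies in sets $B$ of total weight at most $\ell$, so

$$\sum_Bc_B\|L_Bf\|^2\le\sum_Bc_B\sum_{x,y\in B}m_{xy}\le\ell\,\mathcal M(f).\tag{2.9}$$

Now use the equality in (2.3) with $A=\Lambda$, and then (2.9) with the weights $\omega_\alpha$. This yields

$$\sum_{x,y}m_{xy}\le\|Lf\|^2+\eta\,\mathcal M(f).\tag{2.10}$$

Together, (2.5), (2.8) and (2.10) give

$$(1-\eta)\mathcal M(f)\le(1+2\Delta e^\delta/\gamma_*)\|Lf\|^2.$$

Since $\delta\le1/10$, the first claim follows. The second one follows from (2.9). $\Box$

**Corollary 2.2.** *Under the same assumption:*

*a) if $\sum_{B\ni x}c_B\ge1$ for all $x$, then $\mathrm{Var}_\mu f\le K\sum_Bc_B\,\mu(\mathrm{Var}_Bf)$;*

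*b) if the load is at most $\ell$ and $g_B$ depends only on $\sigma_B$, then $\mathrm{Var}_\mu(\sum_Bc_Bg_B)\le\ell K\sum_Bc_B\mathrm{Var}_\mu\, g_B$;*

*c) if $\eta K\le1$ and $\Lambda$ is partitioned into sets $C$ with no edges between them, then $\mathrm{Var}_\mu f\le2\sum_C\mu(\mathrm{Var}_Cf)$.*

*Proof.* a) Replace each $B$ by a random subset, keeping $x$ with probability $(\sum_{B'\ni x}c_{B'})^{-1}$. This does not increase $\mu(\mathrm{Var}_Bf)$, so we may assume that $\sum_{B\ni x}c_B=1$ for all $x$. Write $f-\mu(f)=Lu$. Since $L_B\mu_Bf=0$,

$$\|Lu\|^2=\sum_Bc_B\langle f-\mu_Bf,L_Bu\rangle\le\Big(\sum_Bc_B\,\mu(\mathrm{Var}_Bf)\Big)^{1/2}\Big(\sum_Bc_B\|L_Bu\|^2\Big)^{1/2}.\tag{2.11}$$

Now apply (2.6).

b) We may assume that each $g_B$ has mean zero. Write $\sum_Bc_Bg_B=Lu$. Since $Lg_B=L_Bg_B$, we have $\|Lu\|^2=\sum_Bc_B\langle g_B,L_Bu\rangle$. Apply the Cauchy–Schwarz inequality and (2.6).

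c) By (2.3), (2.7) and (2.10),

$$\sum_C\|L_Cu\|^2\le\sum_C\sum_{x,y\in C}m_{xy}(u)\le\sum_{x,y}m_{xy}(u)\le(1+\eta K)\|Lu\|^2 .$$

Insert this bound in (2.11). $\Box$

### 2.3 Sweeps of the unperturbed system

Colour $G$ properly with at most $\Delta+1$ colours, and list the sites $x_1,\dots,x_n$ one colour after another. For a function $f$, put

$$f_0:=f,\qquad f_i:=\nu_{x_i}f_{i-1},\qquad \Theta_{x_i}f:=f_{i-1}-f_i,\qquad \Pi f:=f_n .$$

Then

$$f-\Pi f=\sum_x\Theta_xf,\qquad \nu_x\Theta_xf=0 .\tag{2.12}$$

Let $r_t:=2(\Delta+1)(t+1)+2$. Let $\varphi_y$ be a function of $\sigma_y$ with $|\varphi_y|\le a_y$, and let $g$ be either $\Theta_x\Pi^t\varphi_y$ or $Q_x\Pi^{t+1}\varphi_y$.

Each colour class enlarges the set of spins on which a function depends by at most one layer. So all functions that occur in the computation of $g$ depend only on the spins in $B(y,r_t/2)$, and $g=0$ unless $x$ lies in this ball. We record two consequences.

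L1) The function $g$ vanishes unless $y\in B(x,r_t)$. It depends only on the spins in $B(x,r_t)$, and $|g|\le2a_y$.

L2) The function $g$ does not change if the $\nu_z$ with $z\notin B(y,r_t)$ are replaced by the identity.

## 3 Control of the covariances and of the gap

For $s\in[0,1]$, let $\mu^s\propto e^{sW}\nu$. Given $\gamma_*\in(0,1]$, our a priori hypothesis is

$$\mathrm{gap}\big((\mu^s)_A^\xi\big)\ge\gamma_*\qquad\text{for all }s\in[0,1],\ A\subseteq\Lambda,\ \xi\in\Omega.\tag{H}$$

The order in which the constants are chosen matters. Let $q:=(1+\gamma/\Delta^2)^{-1}$, and let $C_1$ be the constant of Lemma 4.2. It depends on $\Delta$ and $\gamma$, *but not on $\gamma_*$*. Define

$$C_2:=\sum_{t\ge0}\big(C_1(t+1)q^t\big)^{1/2},\qquad b_*:=be^{-(\Delta+1)/10},\qquad \kappa:=\frac{4+4C_2}{b_*},$$

and then

$$\theta:=\frac1{2e\Delta},\qquad\gamma_*:=\frac{\gamma\,\theta^\kappa}{16},\qquad K:=\frac{4\Delta}{\gamma_*}.$$

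**Theorem 3.1.** *There is $\delta_*=\delta_*(\Delta,\gamma,b)>0$ with the following property. If $\|V\|\le\delta_*$ and (H) holds, then every $\rho=\mu_A^\xi$ satisfies:*

*S1) $\mathrm{Var}_\rho(\sum_x\varphi_x)\le\kappa\sum_x\mathrm{Var}_\rho\varphi_x$, for all functions $\varphi_x$ of the single spins $\sigma_x$;*

*S2) $\mathrm{gap}(\rho)\ge2\gamma_*$.*

*Proof.* Hypothesis (H) is inherited by conditioned systems. By Remark 1.1 it therefore suffices to prove each statement for $\rho=\mu$. We shall decrease $\delta_*$ finitely many times, depending only on $\Delta,\gamma,b$.

*Proof of S1)*

Assume that $\mu(\varphi_x)=0$. Set $F:=\sum_x\varphi_x$ and $a_x:=\max_\Omega|\varphi_x|$. By Lemma A.1,

$$|a|^2\le b_*^{-1}\sum_x\mathrm{Var}_\mu\varphi_x .\tag{3.1}$$

Fix $T\ge1$ with $C_1Tq^{T-1}\le\gamma_*$. Take $\delta_*$ so small that Lemma 4.2 applies for all $t<T$. By (2.12),

$$F=\Pi^TF+\sum_xh_x,\qquad h_x:=\sum_{t<T}\Theta_x\Pi^tF,\qquad \nu_xh_x=0 .$$

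Consequently,

$$\|F\|^2=\langle F,\Pi^TF\rangle+\sum_x\langle F,e^{-U_x}h_x\rangle+\sum_x\langle F,(1-e^{-U_x})h_x\rangle .\tag{3.2}$$

We estimate the three terms in turn.

Since $\nu_xf$ does not depend on $\sigma_x$, we have $\mu(\mathrm{Var}_xf)\le\|Q_xf\|^2$ for every $f$. Thus (H) and Lemma 4.2, with $t=T-1$, give

$$\mathrm{Var}_\mu(\Pi^TF)\le\gamma_*^{-1}\sum_x\|Q_x\Pi^TF\|^2\le|a|^2 .$$

The first term in (3.2) is therefore at most $|a|\,\|F\|$.

For the second term, note that $e^{-U_x}h_x=D_xh_x$. Hence

$$\langle F,e^{-U_x}h_x\rangle=\langle D_x\varphi_x,h_x\rangle\le2a_x\|h_x\| .$$

By Lemma 4.2 and the triangle inequality, $\sum_x\|h_x\|^2\le C_2^2|a|^2$. The second term is therefore at most $2C_2|a|^2$.

For the third term, put $r:=r_{T-1}$ and $N:=(\Delta+1)^r$, which bounds the size of the balls of radius $r$. By L1), $h_x$ depends only on the spins in $B(x,r)$, and

$$|h_x|\le H_x:=2T\sum_{y\in B(x,r)}a_y .$$

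In particular $|H|\le2TN|a|$. By Lemma 4.3, the third term is at most $6TN^2K^{1/2}\delta\,|a|\,\|F\|$. For $\delta_*$ small, this is at most $|a|\,\|F\|$.

We have shown that $\|F\|^2\le2|a|\,\|F\|+2C_2|a|^2$. Hence $\|F\|^2\le(4+4C_2)|a|^2$, and S1) follows from (3.1).

*Proof of S2)*

Let $I\subseteq\Lambda$ contain each site independently with probability $\theta$. Since S1) holds for all conditioned measures, Lemma A.2 gives

$$\theta^\kappa\,\mathrm{Var}_\mu f\le\mathbb E\,\mu(\mathrm{Var}_If).\tag{3.3}$$

Fix an integer $k_0$ with $2^{-k_0}\le\theta^\kappa/8$. Decrease $\delta_*$ so that $\eta K\le1$ and $e^{\delta k_0}\le2$.

Apply Corollary 2.2 c) to $\mu_I^\xi$ and to the connected components $C$ of $I$, and average over $\xi$. This gives

$$\mu(\mathrm{Var}_If)\le2\sum_C\mu(\mathrm{Var}_Cf).$$

If $|C|\le k_0$, then $\mathrm{gap}(\mu_C^\xi)\ge\gamma/2$ by Lemma A.1. For the other components we use (H). Writing $C_x$ for the component of $x$, we obtain

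$$\mu(\mathrm{Var}_If)\le2\sum_{x\in I}\Big(\frac2\gamma+\frac{\mathbf 1\{|C_x|>k_0\}}{\gamma_*}\Big)\mu(\mathrm{Var}_xf).$$

At most $(e\Delta)^{k_0}$ connected sets of $k_0+1$ sites contain a given site [BCKL]. So the probability that $x\in I$ and $|C_x|>k_0$ is at most $(e\Delta\theta)^{k_0}=2^{-k_0}$. With (3.3) we conclude that

$$\mathrm{Var}_\mu f\le2\theta^{-\kappa}\Big(\frac2\gamma+\frac{2^{-k_0}}{\gamma_*}\Big)\mathcal D_\mu(f)\le\Big(\frac1{4\gamma_*}+\frac1{4\gamma_*}\Big)\mathcal D_\mu(f).\qquad\Box$$

It remains to remove the a priori hypothesis.

**Theorem 3.2.** *Assume i) and ii) of Sect. 1.1, and let $\|V\|\le\delta_*$. Then statements (i), (ii) and (iii) of Sect. 1.2 hold, with $\gamma_*$ and $K$ as defined above.*

*Proof.* Let $g(s)$ be the minimum of $1$ and of all the numbers $\mathrm{gap}((\mu^{s'})_A^\xi)$ with $0\le s'\le s$. The graph is finite, so $g$ is continuous by (A.1). By i), $g(0)\ge\gamma\ge2\gamma_*$.

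If $g(s)\ge\gamma_*$, then each perturbation $s'V$ with $s'\le s$ satisfies (H). In that case S2) gives $g(s)\ge2\gamma_*$. Thus $g$ takes no value in $[\gamma_*,2\gamma_*)$, and $g(1)\ge2\gamma_*$. This proves (i). Corollary 2.2 gives (ii) and (iii). $\Box$

**Corollary 3.3.** *Let $\Phi$ be a translation-invariant interaction of finite range on $\mathbb Z^d$, with finite spin space. Assume that its Gibbs measures have gap at least $\gamma>0$ in all finite volumes and for all boundary conditions. Then there is $\delta_0>0$ such that $\Phi+\Psi$ has exactly one periodic Gibbs measure, for every translation-invariant $\Psi$ with*

$$\sum_{X\ni0}\mathrm{osc}\,\Psi_X\le\delta_0 .$$

*Proof.* Existence is standard. Join two sites if they are within the range of $\Phi$. The finite-volume measures of $\Phi$ then satisfy i) and ii) with fixed constants, and we take $\delta_0:=\delta_*/2$.

Let $\mu^\xi$ be the Gibbs measure of $\Phi+\Psi$ in a cube $\Lambda$ with boundary condition $\xi$. The terms that meet both $\Lambda$ and its complement have total oscillation $o(|\Lambda|)$. Hence $d\mu^{\xi'}/d\mu^\xi\le e^{o(|\Lambda|)}$, uniformly in $\xi$ and $\xi'$.

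Consider two periodic Gibbs measures and a local function $f$. Let $F$ be the sum of those translates of $f$, by common periods, that are supported in $\Lambda$. For small $t\ge0$, adding $tF$ keeps the norm of the perturbation below $\delta_*$. By (iii), the second derivative of $t\mapsto\log\mu^\xi(e^{tF})$ is then at most $C|\Lambda|$, with $C$ independent of $\Lambda$ and $\xi$. Jensen's inequality gives

$$t\,\mu^{\xi'}(F)\le\log\mu^{\xi'}(e^{tF})\le t\,\mu^\xi(F)+Ct^2|\Lambda|+o(|\Lambda|).$$

Integrate $\xi$ and $\xi'$ against the two Gibbs measures and divide by $t|\Lambda|$. Let $\Lambda\uparrow\mathbb Z^d$, and then $t\downarrow0$. Since the two measures can be exchanged, they agree on $f$. $\Box$

The corollary makes no claim about non-periodic Gibbs measures.

## 4 Some technical lemmas

**Lemma 4.1.** *For every function $f$ and every $t\ge0$, both*

$$\sum_x\nu\big((\Theta_x\Pi^tf)^2\big)\qquad\text{and}\qquad\sum_x\nu\big((Q_x\Pi^{t+1}f)^2\big)$$

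*are at most $\Delta^2q^t\,\mathrm{Var}_\nu f$. This holds for any ordering of the sites.*

*Proof.* In this proof all norms are those of $L^2(\nu)$. Each $\nu_x$ is an orthogonal projection, so

$$\sum_x\|\Theta_xf\|^2=\mathrm{Var}_\nu f-\mathrm{Var}_\nu\Pi f.\tag{4.1}$$

We have $Q_{x_i}f_i=0$. Let $j>i$. If $x_j$ is not adjacent to $x_i$, then $\|Q_{x_i}f_j\|\le\|Q_{x_i}f_{j-1}\|$, because the two projections commute. If it is adjacent, we use $\|Q_{x_i}f_j\|\le\|Q_{x_i}f_{j-1}\|+\|\Theta_{x_j}f\|$.

Hence $\|Q_x\Pi f\|\le\sum_{y\sim x}\|\Theta_yf\|$, where $y$ runs over the neighbours of $x$. It follows that

$$\gamma\,\mathrm{Var}_\nu\Pi f\le\sum_x\|Q_x\Pi f\|^2\le\Delta^2\big(\mathrm{Var}_\nu f-\mathrm{Var}_\nu\Pi f\big).\tag{4.2}$$

Thus $\mathrm{Var}_\nu\Pi f\le q\,\mathrm{Var}_\nu f$. Iterate, and apply (4.1) and (4.2) to $\Pi^tf$. $\Box$

The next lemma transfers these bounds from $\nu$ to $\mu$. The local marginals of the two measures need not be close at every site. We use only that they are close on average.

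**Lemma 4.2.** *There is $C_1=C_1(\Delta,\gamma)$ with the following property. For every $\gamma_*\in(0,1]$ and $t\ge0$, there is $\delta_t=\delta_t(\Delta,\gamma,\gamma_*)>0$ such that (H) and $\delta\le\delta_t$ imply*

$$\sum_x\|\Theta_x\Pi^tF\|^2\le C_1(t+1)q^t|a|^2,\qquad\sum_x\|Q_x\Pi^{t+1}F\|^2\le C_1(t+1)q^t|a|^2 .$$

*Here $F=\sum_y\varphi_y$, where $\varphi_y$ is any function of $\sigma_y$ and $a_y:=\max_\Omega|\varphi_y|$.*

*Proof.* Let $g_x[F]$ stand for either of the two expressions. Define the non-negative bilinear form

$$\Gamma(F,F'):=\sum_x\langle g_x[F],g_x[F']\rangle .$$

Put $r:=r_t$, $N:=(\Delta+1)^{2r}$ and $\varepsilon:=\Delta^2q^t/\gamma$. Balls of radius $2r$ contain at most $N$ sites.

*Step 1: comparable amplitudes.* Suppose that $h\le a_y<2h$ on a set $Y$, and that $\varphi_y=0$ elsewhere. Let $A:=\bigcup_{y\in Y}B(y,r)$, so that $|A|\le N|Y|$. Set

$$\mathcal G:=\sum_xg_x[F]^2=\sum_{x\in A}g_x[F]^2 .$$

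By L2), the $g_x[F]$ coincide with the corresponding functions of the system $\nu_A^\xi$. By i), the variance of $F$ in that system is at most $|a|^2/\gamma$. Lemma 4.1 therefore gives $\nu_A^\xi(\mathcal G)\le\varepsilon|a|^2$.

Let $\rho_s:=(\mu^s)_A^\xi$. By (H), Corollary 2.2 b) applies to $\rho_s$. By L1), $|g_x[F]|\le4hN$, and the balls $B(x,r)$ with unit weights have load at most $N$. Hence

$$\mathrm{Var}_{\rho_s}\mathcal G\le KN|A|(4hN)^4 .$$

Next write $W=\sum_Xw_X(V_X/w_X)$, omitting the terms with $w_X=0$. Only the terms that meet $A$ fluctuate, so

$$\mathrm{Var}_{\rho_s}W\le K\delta\sum_{X\cap A\ne\emptyset}w_X\le K\delta^2|A| .$$

It follows that

$$\frac d{ds}\rho_s(\mathcal G)=\mathrm{Cov}_{\rho_s}(\mathcal G,W)\le16K\delta N^{5/2}h^2|A|\le16KN^4\delta\,|a|^2 .$$

Choose $\delta_t\le\varepsilon/(16KN^4)$. Integrating over $s\in[0,1]$ and averaging $\xi$ with respect to $\mu$, we obtain $\Gamma(F,F)\le2\varepsilon|a|^2$.

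*Step 2: general amplitudes.* Let $F^k$ be the sum of the $\varphi_y$ with $2^k\le a_y<2^{k+1}$, for $k\in\mathbb Z$. Fix an integer $J\ge0$. By Step 1 and the Cauchy–Schwarz inequality,

$$\sum_{|k-l|\le J}\Gamma(F^k,F^l)\le2\varepsilon(2J+1)|a|^2 .$$

By L1), $|\Gamma(\varphi_y,\varphi_z)|\le4Na_ya_z$, and this quantity vanishes unless $z\in B(y,2r)$. If the levels of $y$ and $z$ differ by more than $J$, then $a_ya_z\le2^{-J}(a_y^2+a_z^2)$. The remaining pairs therefore contribute at most $8N^22^{-J}|a|^2$.

Take the least $J$ with $8N^22^{-J}\le\varepsilon$. Then $J\le C(\Delta,\gamma)(t+1)$ and $\Gamma(F,F)\le(4J+3)\varepsilon|a|^2$. This is the claim. $\Box$

**Lemma 4.3.** *Assume that $\mathrm{gap}(\mu)\ge\gamma_*$, and that balls of radius $r$ contain at most $N$ sites. For each $x$, let $h_x$ depend only on the spins in $B(x,r)$, with $\nu_xh_x=0$ and $|h_x|\le H_x$. Then, for every $F$ with $\mu(F)=0$,*

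$$\Big|\sum_x\langle F,(1-e^{-U_x})h_x\rangle\Big|\le3\delta NK^{1/2}|H|\,\|F\| .$$

*Proof.* Write $F=Lv$ and $k_x:=e^{-U_x}h_x$. Using $e^{U_x}-1=(e^{U_x}-e^{U_{xz}})+(e^{U_{xz}}-1)$, we split the sum into

$$R_1:=\sum_{z,x}\big\langle D_zv,(1-e^{U_{xz}-U_x})h_x\big\rangle,\qquad R_2:=\sum_{z,x}\mu\big((e^{U_{xz}}-1)\,D_zv\,k_x\big).$$

The function $U_x-U_{xz}$ takes values in $[0,\delta]$ and does not depend on $\sigma_z$. Since $D_z$ is self-adjoint, the terms of $R_1$ with $z\notin B(x,r)$ vanish. Each of the others is at most $\delta H_x\|D_zv\|$ in absolute value. By Lemma 2.1,

$$\sum_z\|D_zv\|^2\le\sum_zm_{zz}(v)\le K\|F\|^2 .$$

Hence $|R_1|\le\delta NK^{1/2}|H|\,\|F\|$.

By (2.2), $R_2=\sum_\alpha\mu(P_\alpha\,L_{Y_\alpha}v\;k_{Y_\alpha})$. The Cauchy–Schwarz inequality and (2.6) give

$$|R_2|^2\le\eta K\|F\|^2\sum_\alpha\omega_\alpha\|k_{Y_\alpha}\|^2 .$$

By (2.3) and (2.4), for any set $Y$,

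$$\|k_Y\|^2\le\sum_{x,y\in Y}Z^{-1}\nu\big(e^{W_{xy}}h_xh_y\big).$$

If $x\notin B(y,r)$, the summand vanishes, because $e^{W_{xy}}h_y$ does not depend on $\sigma_x$ and $\nu_xh_x=0$. Otherwise it is at most $H_xH_y$, because $W_{xy}\le W$. Thus $\|k_Y\|^2\le N\sum_{x\in Y}H_x^2$.

The weights $\omega_\alpha$ have load at most $\eta$, so $|R_2|\le\eta(KN)^{1/2}|H|\,\|F\|$. Since $\eta\le2\delta$, the lemma follows. $\Box$

## Appendix A

We first recall the perturbation lemma of Holley and Stroock [HS]. For any function $u$, if $\rho'\propto e^u\rho$, then

$$\mathrm{gap}(\rho')\ge e^{-\mathrm{osc}\,u}\,\mathrm{gap}(\rho).\tag{A.1}$$

Indeed, both $\mathrm{Var}_\rho f$ and $\rho(\mathrm{Var}_xf)$ are minima of $\rho((f-c)^2)$, over classes of functions $c$ that do not depend on $\rho$.

**Lemma A.1.** *We have $\mathrm{gap}(\mu_A^\xi)\ge\gamma e^{-\delta|A|}$. Moreover, $\mu_A^\xi(\sigma_x=s)\ge b_*$ whenever this probability is positive.*

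*Proof.* On the support of $\nu_A^\xi$, the oscillation of $W$ is at most $\delta|A|$. This gives the first claim.

For the second, we may assume $x\in A$. The measures $\mu_A^\xi$ and $\nu_A^\xi$ have the same support. Condition further on the spins outside $A\cap B(x,1)$, and apply ii) to each resulting configuration. Passing from $\nu$ to $\mu$ on this set costs at most a factor $e^{\delta(\Delta+1)}$. $\Box$

**Lemma A.2.** *Assume that S1) holds for all $\mu_A^\xi$. If $I$ contains each site independently with probability $\theta\in(0,1]$, then $\mathbb E\,\mu(\mathrm{Var}_If)\ge\theta^\kappa\mathrm{Var}_\mu f$.*

*Proof.* Let $\rho=\mu_I^\xi$ and $\varphi_x:=\rho(f\mid\sigma_x)$ for $x\in I$. Then $\sum_x\mathrm{Var}_\rho\varphi_x=\mathrm{Cov}_\rho(f,\sum_x\varphi_x)$. By S1) and the Cauchy–Schwarz inequality,

$$\sum_{x\in I}\mathrm{Var}_\rho\varphi_x\le\kappa\,\mathrm{Var}_\rho f .$$

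Put $p(I):=\mu(\mathrm{Var}_If)$. Averaging over $\xi$ and using the law of total variance, we get

$$\sum_{x\in I}\big(p(I)-p(I\setminus\{x\})\big)\le\kappa\,p(I).$$

The expectation of the left side is $\theta\frac d{d\theta}\mathbb E\,p(I)$. Hence $\theta^{-\kappa}\mathbb E\,p(I)$ is non-increasing in $\theta$. At $\theta=1$ it equals $\mathrm{Var}_\mu f$. $\Box$

**Remark A.3.** The theorem fails if $\mathrm{osc}\,V_X$ is multiplied in the norm by a positive weight $u(|X|)$ with $\liminf_{n\to\infty}u(n)=0$.

To see this, let $\nu$ be uniform on $\{\pm1\}^n$, with $n\ge16$, and let $m:=n^{-1/2}\sum_x\sigma_x$. Take the single term $V_\Lambda:=M\mathbf 1\{|m|>1\}$, with $M>0$. Let $f$ be $m$ truncated to $[-\frac12,\frac12]$.

The variance of $f$ under $\mu$ is bounded below by a positive constant. On the other hand, $\mathrm{Var}_xf\le1/n$, and $\mathrm{Var}_xf$ vanishes unless $|m|\le1$. Hence

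$$\mathcal D_\mu(f)\le\mu(|m|\le1)\le Ce^{-M}.$$

For any $\delta_0>0$, the choice $M=\delta_0/u(n)$ has weighted norm $\delta_0$, and the gap tends to zero along a subsequence.

## References

[AAV] A. Anshu, I. Arad, T. Vidick, *Simple proof of the detectability lemma and spectral gap amplification*, Phys. Rev. B 93 (2016).

[ALO] N. Anari, K. Liu, S. Oveis Gharan, *Spectral independence in high-dimensional expanders and applications to the hardcore model*, FOCS 2020.

[Ba] A. Barvinok, *On the zeros of partition functions with multi-spin interactions*, arXiv:2406.04179.

[BCDP] A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, *Spectral gap estimates for interacting particle systems via a Bochner-type identity*, J. Funct. Anal. 232 (2006).

[BCKL] C. Borgs, J. Chayes, J. Kahn, L. Lovász, *Left and right convergence of graphs with bounded degree*, Random Struct. Algorithms 42 (2013).

[BL] Y. Bilu, N. Linial, *Lifts, discrepancy and nearly optimal spectral gap*, Combinatorica 26 (2006).

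[CE] Y. Chen, R. Eldan, *Localization schemes: a framework for proving mixing bounds for Markov chains*, FOCS 2022.

[CLV] Z. Chen, K. Liu, E. Vigoda, *Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion*, arXiv:2011.02075.

[CMT] P. Caputo, G. Menz, P. Tetali, *Approximate tensorization of entropy at high temperature*, Ann. Fac. Sci. Toulouse 24 (2015).

[D] R. L. Dobrushin, *The problem of uniqueness of a Gibbsian random field and the problem of phase transitions*, Funct. Anal. Appl. 2 (1968).

[DM] R. L. Dobrushin, M. R. Martirosyan, *Nonfinite perturbations of Gibbs fields*, Theor. Math. Phys. 74 (1988).

[DS] R. L. Dobrushin, S. B. Shlosman, *Completely analytical interactions: constructive description*, J. Stat. Phys. 46 (1987).

[DSS] J. Ding, J. Song, R. Sun, *A new correlation inequality for Ising models with external fields*, arXiv:2107.09243.

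[EFS] A. C. D. van Enter, R. Fernández, A. D. Sokal, *Regularity properties and pathologies of position-space renormalization-group transformations*, J. Stat. Phys. 72 (1993).

[G+] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, *A simple proof of rapid mixing on random regular graphs beyond uniqueness*, arXiv:2606.27545.

[HS] R. Holley, D. Stroock, *Logarithmic Sobolev inequalities and stochastic Ising models*, J. Stat. Phys. 46 (1987).

[LL] B. Laslier, E. Lubetzky, *Radius decay and boundary polymers: cluster expansion for long-range many-body tilts*, arXiv:2611.17193.

[M+] J. A. Montañà-López, B. Roos, S. Stengele, Á. Capel, R. Trivedi, *Is rapid mixing stable?*, arXiv:2609.36016.

[RS] C. Rouzé, D. Stilck França, *Rapid mixing of Gibbs samplers via quantum Dobrushin–Shlosman conditions*, arXiv:2610.03578.

[Si] B. Simon, *A remark on Dobrushin's uniqueness theorem*, Commun. Math. Phys. 68 (1979).

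[SS] S. Shao, K. Shi, *Coupling independence implies zero-freeness*, arXiv:2610.12456.

[SZ] D. Stroock, B. Zegarliński, *The logarithmic Sobolev inequality for discrete spin systems on a lattice*, Commun. Math. Phys. 149 (1992).
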